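\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\smax}{\widetilde{\max}}

\title{A sharp Alexandrov theorem for $k$-convex functions,\\ for every $k\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhuri and Trudinger proved that $k$-convex functions on $\R^n$ are twice differentiable almost everywhere if $n<2k$. We prove, for all $2\le k\le n$, that every $k$-convex function is twice differentiable almost everywhere along any given subspace of dimension less than $2k$. Along such a subspace it is touched from below by paraboloids of opening $t$, outside a set of measure $O(t^{-k})$. The dimension $2k$ and, for $k<n$, the exponent $k$ are sharp. The measure estimate is new also when $n<2k$. It follows from a nonlinear Calder\'on--Zygmund inequality: all but the $k-1$ largest eigenvalues of the Hessian of a $k$-convex function lie locally in weak $L^k$.
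\end{abstract}

\section{Introduction}

Throughout, $2\le k\le n$. For a symmetric $n\times n$ matrix $A$ with eigenvalues $\lambda_1(A)\ge\dots\ge\lambda_n(A)$, let $S_j(A)$ be their $j$-th elementary symmetric function. Put
\[
\Gamma_k=\{A: S_1(A),\dots,S_k(A)>0\},\qquad \gamma(A)=\max\{0,-\lambda_n(A)\}.
\]
Let $\Omega\subset\R^n$ be open. An upper semicontinuous function $u:\Omega\to[-\infty,\infty)$, not identically $-\infty$ on any component, is \emph{$k$-convex} if every quadratic polynomial touching it locally from above has Hessian in $\overline\Gamma_k$. We write $u\in\Phi^k(\Omega)$, and denote by $\mu_k[u]$ the Hessian measure of Trudinger and Wang \cite{TW}. The distributional Hessian $D^2u$ is a measure. Let $\nabla^2u$ be the density of its absolutely continuous part. We study the expansion
\begin{equation}\label{taylor}
u(x+h)=P_x(h)+o(|h|^2),\qquad P_x(h):=u(x)+\nabla u(x)\cdot h+\tfrac12\nabla^2u(x)h\cdot h .
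\end{equation}

\subsection*{Previous results}

Alexandrov \cite{Al} proved that \eqref{taylor} holds for a.e.\ $x$ when $k=n$. Chaudhuri and Trudinger \cite[Theorem 1.1]{CT} proved it for $k>n/2$. To my knowledge this is still the best result for general $k$-convex functions. Wu \cite{Wu} gave a variable-coefficient version, again for $k>n/2$. Fu \cite{Fu} extended Alexandrov's theorem in another direction, assuming integral bounds on Hessian minors of all orders.

For $k\le n/2$, a $k$-convex function can equal $-\infty$ on a dense set. In this range \eqref{taylor} has been proved for solutions of equations: by Shankar and Yuan \cite[Proposition 4.1]{SY} for $S_2(D^2u)=1$, and by Fan \cite{Fa} for $S_k(D^2u)=f$ with $f$ positive and Lipschitz. Recently He \cite{He} and Liu, Ma and Zang \cite{LMZ} proved Lipschitz regularity for $f\in L^q$, $q>n/k$. Lyu \cite{Ly} proved $W^{2,1}$ regularity when $f$ lies between two positive constants; see that paper also for higher regularity under further hypotheses.

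For a general $k$-convex function, the existing theory gives the following quantitative information. The argument of \cite{CT}, combined with the maximal theorem, bounds the opening of touching paraboloids in weak $L^1$ when $k>n/2$. The local finiteness of $\mu_{k-1}[u]$ \cite{TW} and the elementary inequality $\gamma^{k-1}\le CS_{k-1}$ on $\Gamma_k$ give $\gamma(\nabla^2u)\in L^{k-1}_{\rm loc}$.

\subsection*{New results}

Write $B_r=B(0,r)$. We say that $E\subset\R^n$ has \emph{order $d$} if there is a constant $N$ such that, whenever $0<\rho\le r$, the set $E\cap B_r$ can be covered by at most $N(r/\rho)^d$ balls of radius $\rho$. A subspace $V$ has order $\dim V$.

\begin{theorem}\label{T1}
Let $u\in\Phi^k(\Omega)$ and let $E$ have order $d$. Assume that either
\begin{itemize}
\item[(a)] $d<2k$, or
\item[(b)] $\mu_k[u]=f\,dx$ with $f\in L^q_{\rm loc}(\Omega)$, $1<q<\infty$, and $d<2kq$.
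\end{itemize}
Then for a.e.\ $x\in\Omega$ the expansion \eqref{taylor} holds as $h\to0$, $h\in E$.
\end{theorem}

The null set may depend on $E$. The theorem of \cite{CT} is the case $E=\R^n$ of (a). In contrast, (a) applies in every dimension: for example, every $2$-convex function is twice differentiable a.e.\ along any given $3$-dimensional subspace. (The special case $E=\R^n$ of (b) can also be obtained by combining the argument of \cite{CT} with the H\"older estimate of \cite{Tr}.)

The next theorem is the main result. For a subspace $V\ne\{0\}$ and a.e.\ $x\in B_1$, set
\[
\Theta_Vu(x)=\sup\Big\{\frac{2\,\big(u(x)+\nabla u(x)\cdot h-u(x+h)\big)_+}{|h|^2}:\ h\in V\setminus\{0\},\ x+h\in B_1\Big\}.
\]
As in \cite{CC}, this is the least opening of a tangent paraboloid at $x$ that stays below $u$, here on $B_1\cap(x+V)$. Since $u$ is upper semicontinuous, the supremum may be taken over a countable dense subset of $V$. Hence $\Theta_Vu$ is measurable.

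\begin{theorem}\label{T2}
Let $u\in\Phi^k(B_7)\cap L^1(B_7)$ and $1\le\dim V<2k$. Then for all $t>0$,
\[
\big|\{x\in B_1:\Theta_Vu(x)>t\}\big|\le C(n,k)\,t^{-k}\,\|u\|_{L^1(B_7)}^k .
\]
\end{theorem}

In particular, if $k>n/2$, then $u+t|x|^2/2$ equals its convex envelope in $B_1$ outside a set of measure $O(t^{-k})$. Theorem \ref{T2} rests on the following estimate.

\begin{theorem}\label{T3}
Let $u\in\Phi^k(B_7)\cap L^1(B_7)$. Then for all $t>0$,
\[
\Big|\Big\{x\in B_1:\max_{k\le j\le n}|\lambda_j(\nabla^2u(x))|>t\Big\}\Big|\le C(n,k)\,t^{-k}\,\|u\|_{L^1(B_7)}^k .
\]
Moreover, $D^2u\ge-gI\,dx$ as measures in $B_1$, where $g=\gamma(\nabla^2u)\in L^{k,\infty}(B_1)$.
\end{theorem}

The thresholds cannot be improved.

\begin{theorem}\label{T4}
\begin{itemize}
\item[(a)] If $k<n$, there is $u\in\Phi^k(\R^n)$ for which the sets in Theorems \ref{T2} and \ref{T3} have measure at least $ct^{-k}$, with $c>0$, for all large $t$ and all $V\neq\{0\}$.
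\item[(b)] Let $V\subset\R^n$ be a subspace of dimension $m\ge2k$. There is $u\in\Phi^k(\R^n)$, of class $C^{1,\alpha}_{\rm loc}$ for every $\alpha<1$, with $\mu_k[u]=f\,dx$ and $f\in L^{m/(2k)}_{\rm loc}$, that has a second-order expansion along $V$ at no point.
\end{itemize}
\end{theorem}

Thus, for subspaces, the conditions $d<2k$ and $d<2kq$ in Theorem \ref{T1} are necessary and sufficient.

\paragraph{Method.} The \emph{next} Hessian operator $S_{k+1}$ is a null Lagrangian, and on $\Gamma_k$ it controls $\gamma^{k+1}$ up to a multiple of $S_k^{1+1/k}$. We truncate $S_k(D^2u)$ at height $t^k$ by an obstacle problem, which changes $u$ only on a set of measure $O(t^{-k})$. This gives Theorem \ref{T3}. An obstacle problem was used in place of the Calder\'on--Zygmund decomposition, in a linear setting, by Ouyang, Spector and Stockdale \cite{OSS}. We pass from eigenvalues to paraboloids by triangulating discrete convex envelopes. Theorem \ref{T1} is proved separately, from Labutin's potential estimate \cite{La} and a covering argument in the spirit of Nagel and Stein \cite{NS}.

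\section{Known facts}

A smooth function is \emph{admissible} if its Hessian lies in $\Gamma_k$ everywhere. Unless stated otherwise, $C$ depends only on $n$ and $k$.

\paragraph{The cone and the Dirichlet problem \cite{CNS}.} The cone $\Gamma_k$ is open, convex and stable under addition of positive semidefinite matrices. On it $S_k^{1/k}$ is elliptic and concave, and admissible functions obey the comparison principle. Since $S_1^2-|A|^2=2S_2$, we have $|A|\le\operatorname{tr}A$ on $\overline\Gamma_k$. On a ball, the equation $S_k(D^2H)=\delta$, with constant $\delta>0$ and smooth boundary data, has an admissible solution that is smooth up to the boundary.

\paragraph{Weak theory \cite{TW}.} A $k$-convex function $u$ is subharmonic. Its radial mollifications are $k$-convex and converge to $u$ at every point. The Radon measure $\mu_k[u]$ equals $S_k(D^2u)\,dx$ for smooth $u$, and is weakly continuous under $L^1_{\rm loc}$ convergence. It is unchanged when an affine function is added to $u$.

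\paragraph{Expansion in the mean.} The bound $|A|\le\operatorname{tr}A$, applied to mollifications, gives $\nabla u\in BV_{\rm loc}$. So $\nabla u$ is approximately differentiable a.e.\ in the $L^1$ sense, with differential $\nabla^2u$ \cite[Theorem 3.83]{AFP}. That is, $R=u(x+\cdot)-P_x$ satisfies $\fint_{B_r}|\nabla R|=o(r)$ for a.e.\ $x$. If $x$ is also a Lebesgue point of $u$, summing Poincar\'e's inequality over dyadic balls gives, as in \cite{CT},
\begin{equation}\label{mean}
\fint_{B_r}|u(x+h)-P_x(h)|\,dh=o(r^2)\qquad\text{for a.e. }x.
\end{equation}

\paragraph{Potential estimate.} If $w$ is $k$-convex near $\overline B(y,\rho)$ and $\mu=\mu_k[w]$, then
\begin{equation}\label{wolff}
|w(y)|\le C\fint_{B(y,\rho)}|w|+C\,W^\mu(y,\rho),\qquad
W^\mu(y,\rho)=\int_0^\rho\Big(\frac{\mu(B(y,s))}{s^{n-2k}}\Big)^{1/k}\frac{ds}s .
\end{equation}
For $k>n/2$ this holds without the last term, by the H\"older estimate \cite[Theorem 2.7]{TW}. For $k\le n/2$, Labutin \cite{La} proved that a $k$-convex function $v\le0$ in $B(y,4r)$ satisfies
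\[
-v(y)\le C\inf_{B(y,r)}(-v)+CW^{\mu_k[v]}(y,2r).
\]
Apply this with $r=\rho/8$ to $v=w-\sup_{B(y,\rho/2)}w_+$. The supremum is at most $C\fint_{B(y,\rho)}|w|$ by subharmonicity, and \eqref{wolff} follows.

\paragraph{Reilly's formula \cite{Re}.} If $v\in C^\infty(\overline B_R)$ vanishes on $\pa B_R$ and $\nu$ is the outer normal, then
\begin{equation}\label{reilly}
\int_{B_R}S_j(D^2v)=\frac1j\binom{n-1}{j-1}R^{1-j}\int_{\pa B_R}v_\nu^{\,j},\qquad 1\le j\le n .
\end{equation}
Indeed, $jS_j(D^2v)=\pa_a(S_j^{ab}v_b)$, where $S_j^{ab}=\pa S_j/\pa A_{ab}$. On the boundary, $S_j^{ab}\nu_a\nu_b$ is $S_{j-1}$ of the tangential block of $D^2v$, and that block is $(v_\nu/R)I$.

\section{The weak $L^k$ estimate: proof of Theorem \ref{T3}}

\begin{lemma}\label{alg}
If $k<n$ and $A\in\Gamma_k$, then
\[
\gamma(A)^{k+1}\le4k\,S_k(A)^{1+1/k}-2(k+1)S_{k+1}(A).
\]
\end{lemma}

\begin{proof}
Let $g=\gamma(A)$. If $g>0$, let $A'$ be obtained from $A$ by replacing the eigenvalue $\lambda_n=-g$ by $0$. If $g=0$, let $A'=A$. In both cases $A'\in\Gamma_k$, and with $s_j=S_j(A')$, $s_0=1$, we have
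\[
S_j(A)=s_j-gs_{j-1}.
\]
Put $a=s_k/s_{k-1}$. Then $S_k(A)=s_{k-1}(a-g)$, so $a>g$.

Newton's inequalities imply $s_{j-1}s_{j+1}\le\frac j{j+1}s_j^2$. Hence the ratios $s_j/s_{j-1}$ decrease for $1\le j\le k$, which gives $s_k\ge a^k$. They also give $s_{k+1}\le\frac k{k+1}as_k$. Therefore
\[
S_{k+1}(A)\le s_k(a-g)-\frac{as_k}{k+1}\le aS_k(A)-\frac{a^{k+1}}{k+1}.
\]
By Young's inequality,
\[
aS_k(A)\le\frac{a^{k+1}}{2(k+1)}+\frac{2^{1/k}k}{k+1}S_k(A)^{1+1/k}.
\]
The lemma follows, since $a>g$ and $2^{1/k}\le2$.
\end{proof}

The next existence result is standard. We include the a priori estimates, which follow \cite{CNS} and are short on a ball.

\begin{lemma}\label{exist}
Let $\psi\in C^\infty(\overline B_1\times\R)$ satisfy $0<\psi_0\le\psi(x,z)\le\psi_1$ and $\psi_z\ge0$, where $\psi_0,\psi_1$ are constants. Then there is an admissible $v\in C^\infty(\overline B_1)$ with $S_k(D^2v)^{1/k}=\psi(x,v)$ in $B_1$ and $v=0$ on $\pa B_1$.
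\end{lemma}

\begin{proof}
Constants in this proof may depend on $\psi$. Let $v$ be a solution, $F=S_k^{1/k}$ and $L=F^{ij}(D^2v)\pa_{ij}$. Concavity and homogeneity give $L|x|^2\ge2F(I)\ge2$.

Comparison with multiples of $|x|^2-1$ gives $|v|\le C$, and $0<c\le v_\nu\le C$ on $\pa B_1$. Since $(L-\psi_z)v_i=\psi_{x_i}$ and $(L-\psi_z)(|x|^2-1)\ge2$, the maximum principle gives $|\nabla v|\le C$.

On $\pa B_1$ the tangential block of $D^2v$ is $v_\nu I$. For $T=x_i\pa_j-x_j\pa_i$, rotation invariance gives $L(Tv)=T[\psi(x,v(x))]$, which is bounded. Also $Tv=0$ on $\pa B_1$. Hence $|Tv|\le C(1-|x|^2)$, which bounds the mixed tangential-normal derivatives. Finally, $S_k(D^2v)$ is affine in $v_{\nu\nu}$, with coefficient $\binom{n-1}{k-1}v_\nu^{k-1}\ge c$. So the equation bounds $v_{\nu\nu}$.

In the interior, concavity gives
\[
L\Delta v\ge\Delta[\psi(x,v(x))]\ge\psi_z\Delta v-C\ge-C.
\]
So $\Delta v+C|x|^2$ attains its maximum on the boundary, and $|D^2v|\le\Delta v\le C$ in $\overline B_1$.

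Thus $D^2v$ stays in a compact subset of $\Gamma_k$. The global Evans--Krylov and Schauder estimates \cite[Chapter 17]{GT} bound all higher derivatives. These bounds are uniform for the right-hand sides $s\psi+(1-s)\psi_0$, $0\le s\le1$. The linearized Dirichlet problems are invertible because $\psi_z\ge0$, and for $s=0$ there is a quadratic solution. The method of continuity applies.
\end{proof}

The central estimate has a constant independent of the dimension.

\begin{proposition}\label{global}
Let $B$ be a ball, and let $u\in C^\infty(\overline B)$ be admissible on $\overline B$ with $u=0$ on $\pa B$. Then for all $t>0$,
\[
\big|\{x\in B:\gamma(D^2u)>t\}\big|\le\frac{4k+1}{t^k}\int_BS_k(D^2u).
\]
\end{proposition}

\begin{proof}
If $k=n$ the set is empty, so let $k<n$. By scaling we may take $B=B_1$. Put $M=\int_BS_k(D^2u)$, and fix $0<\delta<\min\{t^k,\min_{\overline B}S_k(D^2u)\}$.

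\emph{Step 1: a penalized obstacle problem.} For $\ep>0$, let $\beta_\ep$ be smooth and nondecreasing, equal to $\delta$ on $(-\infty,0]$ and to $t^k$ on $[\ep,\infty)$. Lemma \ref{exist} gives an admissible $v_\ep$ with
\[
S_k(D^2v_\ep)=\beta_\ep(v_\ep-u)\ \text{ in }B,\qquad v_\ep=0\ \text{ on }\pa B.
\]
At a negative minimum of $v_\ep-u$ we would have $D^2v_\ep\ge D^2u$, hence $\delta\ge S_k(D^2u)$, which is false. Since $v_\ep$ is also subharmonic, $u\le v_\ep\le0$. Therefore $0\le\pa_\nu v_\ep\le\pa_\nu u$ on $\pa B$, and \eqref{reilly} gives
\begin{equation}\label{three}
\int_B\Delta v_\ep\le\int_B\Delta u,\qquad\int_BS_k(D^2v_\ep)\le M,\qquad\int_BS_{k+1}(D^2v_\ep)\ge0 .
\end{equation}
The second inequality implies
\begin{equation}\label{bad}
|\{v_\ep\ge u+\ep\}|\le Mt^{-k}.
\end{equation}
Integrating Lemma \ref{alg}, and using \eqref{three} and $S_k(D^2v_\ep)\le t^k$, we get
\begin{equation}\label{good}
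\int_B\gamma(D^2v_\ep)^{k+1}\le4k\int_BS_k(D^2v_\ep)^{1+1/k}\le4ktM .
\end{equation}

\emph{Step 2: the limit.} The $v_\ep$ are uniformly bounded and $|D^2v_\ep|\le\Delta v_\ep$. By \eqref{three} they are bounded in $W^{2,1}(B)$. Along a sequence $\ep\to0$ they converge in $W^{1,1}(B)$ and a.e.\ to a function $v\ge u$ with $\nabla v\in BV(B)$. We may also assume that $\gamma(D^2v_\ep)$ converges weakly in $L^{k+1}(B)$ to some $G\ge0$. By \eqref{bad} with Fatou's lemma, and by \eqref{good},
\[
|\{v>u\}|\le Mt^{-k},\qquad\int_BG^{k+1}\le4ktM .
\]
The inequality $D^2v_\ep+\gamma(D^2v_\ep)I\ge0$ passes to the limit in distributions. Taking absolutely continuous parts gives $\nabla^2v\ge-GI$ a.e.

Approximate differentials of two functions agree a.e.\ on the set where the functions agree \cite[Proposition 3.73 and Theorem 3.83]{AFP}. Apply this first to $v,u$ and then to $\nabla v,\nabla u$. It gives $\nabla^2v=D^2u$ a.e.\ on $\{v=u\}$, so $\gamma(D^2u)\le G$ a.e.\ on that set. Hence
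\[
|\{\gamma(D^2u)>t\}|\le|\{v>u\}|+|\{G>t\}|\le Mt^{-k}+4kMt^{-k}.\qedhere
\]
\end{proof}

We now localize. Some care is needed because, for $k\le n/2$, the $L^1$ norm gives no pointwise lower bound.

\begin{lemma}\label{extend}
Let $u$ be admissible in $B_6$ with $\|u\|_{L^1(B_6)}\le1$. There is an admissible $w\in C^\infty(\overline B_4)$ with $w=0$ on $\pa B_4$, $D^2w=D^2u$ in $B_1$, and $\int_{B_4}S_k(D^2w)\le C$.
\end{lemma}

\begin{proof}
Fix a smooth even convex function $\chi$ with $\chi(s)=|s|$ for $|s|\ge1$, and put $\smax(a,b)=\frac12(a+b+\chi(a-b))$. Then $\max\le\smax\le\max+1$, and $\smax(a,b)=\max(a,b)$ if $|a-b|\ge1$. If $w_1,w_2$ are admissible, so is $\smax(w_1,w_2)$: its Hessian is a convex combination of $D^2w_1$ and $D^2w_2$ plus a positive semidefinite matrix.

By subharmonicity, $u\le C_0$ in $B_5$. Cover $\pa B_2$ by balls $B(z_i,1/4)$, $1\le i\le N=N(n)$, with $z_i\in\pa B_2$, and let $D_i=B(z_i,1/2)$. We construct admissible functions $u=u_0\le u_1\le\dots\le u_N$ on $B_5$ with $u_i\le C_0+i$.

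Given $u_{i-1}$, choose $0<\delta\le\min\{1,\min_{\overline D_i}S_k(D^2u_{i-1})\}$. Let $H$ be the admissible solution of $S_k(D^2H)=\delta$ in $D_i$ with $H=u_{i-1}$ on $\pa D_i$. By comparison and subharmonicity,
\[
u\le u_{i-1}\le H\le C_0+i-1\quad\text{in }D_i.
\]
So $\|H\|_{L^1(D_i)}\le C$, and \eqref{wolff} gives $H\ge-C$ in $B(z_i,1/4)$. Set $u_i=\smax(u_{i-1},H-2)$ in $D_i$ and $u_i=u_{i-1}$ elsewhere. The two definitions agree near $\pa D_i$, so $u_i$ is admissible. Also $u_i\ge-C$ in $B(z_i,1/4)$.

Thus $u_N=u$ in $B_1$, and for some $C_1=C_1(n,k)>0$ we have $u_N\le C_1$ in $B_5$ and $u_N\ge-C_1$ on $\pa B_2$. Let $Q=(C_1+1)(|x|^2-9)$. Then $Q<u_N-1$ near $\pa B_2$ and $Q>u_N+1$ near $\pa B_4$. The function equal to $u_N$ in $B_2$ and to $\smax(u_N,Q)$ in $\overline B_4\setminus B_2$ is therefore admissible, and equals $Q$ near $\pa B_4$. Subtract $7(C_1+1)$ to obtain $w$. On $\pa B_4$ we have $w=0$ and $w_\nu=8(C_1+1)$, so \eqref{reilly} bounds $\int_{B_4}S_k(D^2w)$.
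\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\Lambda(A)=\max_{j\ge k}|\lambda_j(A)|$, so that $\gamma\le\Lambda\le\max\{\lambda_k,\gamma\}$. We claim that on $\Gamma_k$,
\begin{equation}\label{Lam}
\Lambda\le2\binom nk\gamma+(2S_k)^{1/k}.
\end{equation}
We may suppose $\lambda_k>2\binom nk\gamma$. Each negative monomial in $S_k$ contains a negative eigenvalue, so its absolute value is at most $\lambda_1\cdots\lambda_{k-1}\gamma$. Hence
\[
S_k\ge\lambda_1\cdots\lambda_{k-1}\Big(\lambda_k-\binom nk\gamma\Big)\ge\tfrac12\lambda_k^k,
\]
which proves \eqref{Lam}.

By homogeneity we may assume $\|u\|_{L^1(B_7)}=1/2$. Let $\zeta_\ep$ be a standard radial mollifier, and put
\begin{equation}\label{moll}
u_\ep=u*\zeta_\ep+\ep|x|^2.
\end{equation}
For small $\ep$, Lemma \ref{extend} applies to $u_\ep$. Apply Proposition \ref{global} to the resulting $w$, and Chebyshev's inequality to $S_k(D^2w)$. With \eqref{Lam} this gives
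\begin{equation}\label{smooth}
|\{x\in B_1:\Lambda(D^2u_\ep)>t\}|\le Ct^{-k}\qquad\text{for all }t>0.
\end{equation}
By differentiation of measures, $D^2u_\ep\to\nabla^2u$ a.e. Fatou's lemma gives the first assertion.

By \eqref{smooth} and $k>1$, the functions $\gamma(D^2u_\ep)$ are uniformly integrable on $B_1$. So they converge to $g$ in $L^1(B_1)$. Letting $\ep\to0$ in $D^2u_\ep\ge-\gamma(D^2u_\ep)I$ gives the second assertion.
\end{proof}

\section{From eigenvalues to paraboloids: proof of Theorem \ref{T2}}

The following one-sided maximal inequality does not involve $k$-convexity. It uses no information about the positive eigenvalues.

\begin{lemma}\label{envelope}
Let $D\subset\R^m$ be an open ball, $w\in C^2(\overline D)$, $p>\max\{1,m/2\}$ and $t>0$. Let $Z$ be the set of $x\in D$ such that
\[
w(y)<w(x)+\nabla w(x)\cdot(y-x)-\tfrac t2|y-x|^2\quad\text{for some }y\in D .
\]
Then
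\[
|Z|\le(m+1)\Big(\frac4{(2-m/p)\,t}\Big)^p\int_D\big(\gamma(D^2w)-t/2\big)_+^p .
\]
\end{lemma}

\begin{proof}
Put $U=w+t|x|^2/2$ and $G=(\gamma(D^2w)-t/2)_+$, so that $D^2U\ge(t/2-G)I$. By Taylor's formula, for $x,y\in D$,
\begin{equation}\label{ray}
U(y)-U(x)-\nabla U(x)\cdot(y-x)\ge|y-x|^2\Big(\frac t4-T_y(x)\Big),
\end{equation}
where $T_y(x)=\int_0^1s\,G(y+s(x-y))\,ds$.

Let $Y\subset D$ be a finite set whose convex hull $K_Y$ has interior points. For $x\in K_Y$ define
\[
U_Y(x)=\min\Big\{\sum_{y\in Y}a_yU(y):\ a_y\ge0,\ \sum a_y=1,\ \sum a_yy=x\Big\}.
\]
The graph of $U_Y$ is the union of the lower $m$-dimensional faces of the polytope $\operatorname{conv}\{(y,U(y)):y\in Y\}$. Triangulate each such face using only its own vertices, and project to $\R^m$. This divides $K_Y$ into finitely many $m$-simplices with disjoint interiors. On each simplex, $U_Y$ is affine and equals $U$ at the vertices.

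Let $\Sigma$ be one of these simplices, with vertices $y_0,\dots,y_m$. Suppose that $x=\sum a_iy_i\in\Sigma$, with barycentric coordinates $a_i$, satisfies $U(x)>U_Y(x)$. Then
\[
\sum_ia_i\big[U(y_i)-U(x)-\nabla U(x)\cdot(y_i-x)\big]=U_Y(x)-U(x)<0 .
\]
By \eqref{ray}, $T_{y_i}(x)>t/4$ for some $i$. For $0<s\le1$ the map $x\mapsto y_i+s(x-y_i)$ sends $\Sigma$ into itself. Minkowski's inequality therefore gives
\[
\|T_{y_i}\|_{L^p(\Sigma)}\le\int_0^1s^{1-m/p}\,ds\ \|G\|_{L^p(\Sigma)}=\frac{\|G\|_{L^p(\Sigma)}}{2-m/p}.
\]
The constant does not depend on the shape of $\Sigma$. Apply Chebyshev's inequality and sum over $i$ and $\Sigma$ to get
\begin{equation}\label{discrete}
|\{x\in K_Y:U(x)>U_Y(x)\}|\le(m+1)\Big(\frac4{(2-m/p)\,t}\Big)^p\int_DG^p .
\end{equation}

Now let $Y$ increase, along a sequence, to a countable dense subset of $D$. Then $K_Y$ increases to $D$, and $U_Y$ decreases to a convex function $U_\infty\ge\min_{\overline D}U$ on $D$. We have $U_\infty\le U$ on the dense set, hence on $D$ by continuity. The sets in \eqref{discrete} increase to $\{U>U_\infty\}$, which thus obeys the same bound.

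If $U(x)=U_\infty(x)$, a supporting plane of $U_\infty$ at $x$ also supports $U$ on $D$. It must be the tangent plane of $U$ at $x$, and this says exactly that $x\notin Z$. So $Z\subset\{U>U_\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Normalize $\|u\|_{L^1(B_7)}=1/2$. Let $u_\ep$ be as in \eqref{moll}, and $g_\ep=\gamma(D^2u_\ep)$. Put $m=\dim V\le2k-1$ and $p=k-\frac14$, so that $\max\{1,m/2\}<p<k$.

Apply Lemma \ref{envelope} to the restriction of $u_\ep$ to each nonempty slice $B_1\cap(z+V)$, $z\in V^\perp$. The Hessian of this restriction is at least $-g_\ep I$. Integrating in $z$ and using \eqref{smooth}, we obtain
\[
|\{x\in B_1:\Theta_Vu_\ep>t\}|\le Ct^{-p}\int_{B_1}(g_\ep-t/2)_+^p\le Ct^{-p}\int_{t/2}^\infty s^{p-1-k}\,ds\le Ct^{-k}.
\]
We have $u_\ep\to u$ at every point. For a.e.\ $x$, the value $u(x)$ is finite and $\nabla u_\ep(x)\to\nabla u(x)$. At such $x$, each quotient in the definition of $\Theta_V$ converges in $[0,\infty]$. Hence $\Theta_Vu(x)\le\liminf_{\ep\to0}\Theta_Vu_\ep(x)$, and Fatou's lemma completes the proof.
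\end{proof}

\section{The pointwise expansion: proof of Theorem \ref{T1}}

In this section constants may also depend on $E$, $d$ and $q$. Fix an open set $\Omega'\Subset\Omega$ and let $\mu=\mu_k[u]$. In case (a), put $q=1$ and let $\omega$ be the restriction of $\mu$ to $\Omega'$. In case (b), put $\omega=f^q\mathbf 1_{\Omega'}\,dx$. In both cases $\omega$ is a finite measure on $\R^n$, and, using H\"older's inequality in case (b),
\begin{equation}\label{holder}
\rho^{-n}\mu(B(y,\rho))\le C\big(\rho^{-n}\omega(B(y,\rho))\big)^{1/q}\qquad\text{if }B(y,\rho)\subset\Omega'.
\end{equation}
Let $d'=(d+2kq)/2$, so that $d<d'<2kq$. Put $\theta=2-d'/(kq)>0$.

\emph{Step 1: the exceptional set.} For $j\ge1$, call a ball $B(y,\rho)$ \emph{$j$-heavy} if $\omega(B(y,\rho))>2^{jd'}\rho^n$. Let $Z_j$ be the set of $x$ for which there are $\rho>0$ and $h\in E$, with $|h|\le2^j\rho$, such that $B(x+h,\rho)$ is $j$-heavy.

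The $j$-heavy balls have bounded radii. By Vitali's covering lemma there are countably many disjoint $j$-heavy balls $B(y_i,\rho_i)$ such that every $j$-heavy ball $B(y,\rho)$ meets one of them with $\rho\le2\rho_i$. Hence
\[
Z_j\subset\bigcup_i\big\{y-h:\ y\in B(y_i,3\rho_i),\ h\in E\cap B_{2^{j+2}\rho_i}\big\}.
\]
Since $E$ has order $d$, the $i$-th set is covered by $C2^{jd}$ balls of radius $4\rho_i$. So the outer measure of $Z_j$ is at most
\[
C2^{jd}\sum_i\rho_i^n\le C2^{-j(d'-d)}\omega(\R^n).
\]
This is summable in $j$. By the Borel--Cantelli lemma, for a.e.\ $x$ there is $j_0\ge1$ such that $x\notin Z_j$ for all $j\ge j_0$.

\emph{Step 2: the expansion.} Fix such a point $x\in\Omega'$ at which \eqref{mean} also holds. Put $R=u(x+\cdot)-P_x$, and fix $J\ge j_0$. Let $h\in E\setminus\{0\}$, with $r=|h|$ so small that $\overline B(x,2r)\subset\Omega'$. Set $y=x+h$ and $\rho=2^{-J}r$.

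For $j\ge J$ the ball $B(y,2^{-j}r)$ is not $j$-heavy. Splitting the potential dyadically and using \eqref{holder}, we get
\[
W^\mu(y,\rho)\le C\sum_{j\ge J}(2^{-j}r)^2\,2^{jd'/(kq)}\le C2^{-J\theta}r^2 .
\]
Let $\ell$ be the affine function tangent to $P_x(\cdot-x)$ at $y$, and let $w=u-\ell$. Then $w$ is $k$-convex, $\mu_k[w]=\mu$ and $w(y)=R(h)$. On $B(y,\rho)$ we have $|w|\le|R(\cdot-x)|+|\nabla^2u(x)|\rho^2$. So \eqref{wolff} gives
\[
|R(h)|\le C2^{Jn}\fint_{B_{2r}}|R|+C\big(4^{-J}|\nabla^2u(x)|+2^{-J\theta}\big)r^2 .
\]
For fixed $J$, the first term is $o(r^2)$ by \eqref{mean}. Divide by $r^2$, let $h\to0$ in $E$, and then let $J\to\infty$. This proves \eqref{taylor} along $E$ for a.e.\ $x\in\Omega'$. Exhausting $\Omega$ by countably many sets $\Omega'$ completes the proof. \qed

\section{Sharpness: proof of Theorem \ref{T4}}

\emph{Part (a).} Let $u$ be radial with $u'(r)=r^{1-n/k}$. This is the fundamental solution, and it belongs to $\Phi^k(\R^n)$ \cite{TW}. For a unit vector $e\in V$ and $x\ne0$,
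\[
-\pa_{ee}u(x)=|x|^{-n/k}\Big(\frac nk\,\frac{(e\cdot x)^2}{|x|^2}-1\Big).
\]
Since $n>k$, this is at least $c|x|^{-n/k}$ on a cone of fixed aperture about $e$. Both $\Theta_Vu(x)$ and $\gamma(D^2u(x))$ are at least $-\pa_{ee}u(x)$. So both exceed $t$ on the part of that cone where $|x|<(c/t)^{k/n}$. This part has measure $c't^{-k}$.

\medskip\noindent
\emph{Part (b).} It suffices to construct $u$ on $V=\R^m$ and extend it to be constant along $V^\perp$. The extension only adds zero eigenvalues to the Hessian.

For $0<\rho<1/2$ let $\ell_\rho(x)=\log(|x|^2+\rho^2)$. Its Hessian is a positive multiple of $I-2x\otimes x/(|x|^2+\rho^2)$. This matrix dominates one with eigenvalues $(1,\dots,1,-1)$, for which
\[
S_j=\binom{m-1}j-\binom{m-1}{j-1}\ge0\qquad\text{when }j\le m/2.
\]
Since $k\le m/2$, the function $\ell_\rho$ is $k$-convex.

Fix $\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/3}$, and define the periodic function
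\[
\phi_\rho(x)=\sum_{z\in\mathbb Z^m}(\eta\ell_\rho)(x-z).
\]
Outside the balls $B(z,1/4)$ we have $|D^2\phi_\rho|\le K$, with $K$ independent of $\rho$. Hence $\phi_\rho+K|x|^2$ is $k$-convex on $\R^m$. Since $|D^2\ell_\rho|\le C/(|x|^2+\rho^2)$, we also have
\[
\|\phi_\rho\|_{C^2}\le C\rho^{-2},\qquad\int_{[0,1]^m}|D^2\phi_\rho|^{m/2}\le C\log(1/\rho).
\]
Set $\rho_j=\exp(-3^j)$, $r_j=\rho_j^{\,j}$, and
\[
w_j(x)=2^{-j}\big(r_j^2\phi_{\rho_j}(x/r_j)+K|x|^2\big),\qquad u=\sum_{j\ge1}w_j .
\]
Each $w_j$ is smooth and $k$-convex.

For $0<\alpha<1$, the $C^{1,\alpha}$ norm of $r_j^2\phi_{\rho_j}(\cdot/r_j)$ is at most $Cr_j^{1-\alpha}\rho_j^{-2}$, which is bounded in $j$. So the series converges in $C^{1,\alpha}_{\rm loc}$, and $u$ is $k$-convex. Since $m\ge4$, on every ball $B_R$ we have
\[
\|D^2w_j\|_{L^{m/2}(B_R)}\le C_R\,2^{-j}3^{2j/m}\le C_R(\sqrt3/2)^j .
\]
So the series also converges in $W^{2,m/2}_{\rm loc}$. As $m/2\ge k$, weak continuity gives $\mu_k[u]=S_k(D^2u)\,dx$, with density in $L^{m/(2k)}_{\rm loc}$.

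Fix any $x\in\R^m$, and choose $z_j\in r_j\mathbb Z^m$ with $|z_j-x|\le\sqrt m\,r_j$. The function $u-2^{-j}r_j^2\phi_{\rho_j}(\cdot/r_j)$ is subharmonic. Therefore
\[
\frac1{r_j^2}\Big(\fint_{\pa B(z_j,r_j/4)}u-u(z_j)\Big)\ge2^{-j}\log\frac{1/16+\rho_j^2}{\rho_j^2}\ge2^{-j}\big(2\cdot3^j-\log16\big)\longrightarrow\infty .
\]
The left side is unchanged when an affine function is subtracted from $u$. It would thus stay bounded if $u(x+h)$ were an affine function of $h$ plus $O(|h|^2)$. So $u$ has no second-order expansion at $x$. \qed

\end{document}
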